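\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}

\title[Extremal processes and records for hyperbolic measures]{Extremal processes and record laws for closest returns hold for every hyperbolic measure of positive entropy}
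\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be an ergodic hyperbolic measure of positive entropy for a $C^{1+\alpha}$ diffeomorphism, or an ergodic measure of positive entropy for a $C^{1+\alpha}$ interval map. We show that the closest returns of an orbit to its starting point obey the extreme value laws of an independent sequence. No mixing, Gibbs, SRB or regularity property of $\mu$ is assumed. Along a set of times of logarithmic density one, the maxima process, centred at its current value, converges to the correspondingly centred Gumbel extremal process, and the record times converge to the Poisson process of intensity $1/t$. With no exceptional times, the number of records satisfies $W_n/\log n\to1$ and the record times satisfy $\tau_k^{1/k}\to e$, in probability. For approaches to an independent target these last two laws fail in the same generality.
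\end{abstract}

\maketitle

\section{Introduction}

Let $(\XX,f,\mu)$ be an ergodic probability preserving system on a compact set $\XX\subset\R^d$. We give $\XX$ a metric $\dist$ which is bi-Lipschitz to the Euclidean one and satisfies $\dist(x,y)/|x-y|\to1$ uniformly as $|x-y|\to0$. By Nash's embedding theorem this covers every compact Riemannian manifold. Balls $B(x,\rho)$ are closed. We follow the approaches of an orbit to its initial point through
\begin{equation}\label{eq.def}
d_j=\dist(f^jx,x),\quad U_j=\mu(B(x,d_j)),\quad X_j=-\log U_j,\quad M_n=\max_{1\le j\le n}X_j .
\end{equation}
A time $j\ge1$ is a \emph{record time} if $d_j<d_i$ for all $1\le i<j$. We list these times as $\tau_1<\tau_2<\cdots$, and write $W_n$ for the number of them up to time $n$.

If the orbit is replaced by independent samples, and there are no ties, then the rescaled maxima converge to an extremal process, $W_n/\log n\to1$, and $\tau_k^{1/k}\to e$, see \cite{Renyi,Resnick}. Deterministic systems need not behave in this way. For an irrational rotation the $\tau_k$ are the continued fraction denominators, and for almost every angle $\tau_k^{1/k}$ tends to L\'evy's constant $\exp(\pi^2/(12\log2))$.

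Holland and Todd \cite{HT} brought extremal processes into dynamics. They treat a fixed target, under a mixing condition $\mathcal D_r$ and a non-clustering condition $\mathcal D_r'$. They ask whether these conditions can be avoided and whether hyperbolic attractors can be included, and they conjecture almost sure versions of the two record laws. Later work covers clustering \cite{FFM}, systems with Young towers \cite{CC,PS}, and systems that mix exponentially to all orders \cite{DFL}. For returns to the initial point, limit laws appear in \cite{DFL,HT2}. The closest result to ours is that of Zhao \cite{Zhao}, who obtains the limiting record process for a class of piecewise expanding interval maps. All of these results need quantitative decorrelation, and so concern special invariant measures.

Here we show that, for closest returns, hyperbolicity and positive entropy suffice. In this generality one has exact dimensionality \cite{BPS} and the Ornstein--Weiss theorem \cite{OW}, but those results only identify exponents. Our starting point is an idea of Downarowicz and Lacroix \cite{DL}: in a process of positive entropy, the symbols that follow successive occurrences of a long word are nearly independent. They used it to exclude repulsion between occurrences. We prove a geometric counterpart, and combine it with Kac's lemma to identify the whole process of returns in space and time.

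\subsection{The limit process and the mode of convergence}
Let $\sum_i\delta_{(t_i,u_i)}$ be a Poisson random measure (PRM) on $[0,\infty)^2$ with Lebesgue intensity. Then
\[
Y(t)=-\log\min\{u_i:t_i\le t\}
\]
is the extremal process of the Gumbel distribution. Its jump times form a PRM on $(0,\infty)$ of intensity $1/t$, see \cite[Chapter 4]{Resnick}.

For a general invariant measure, most returns to a small set can be much quicker than the mean return time \cite{DL}. We therefore centre the maxima at $M_n$ rather than at $\log n$. Put
\[
\xi_n=\sum_{j\ge1}\delta_{(j/n,\,e^{M_n}U_j)},\qquad
\xi=\sum_i\delta_{(t_i,\,e^{Y(1)}u_i)},\qquad
Y_n(t)=M_{[nt]\vee1}-M_n .
\]
Point measures carry the vague topology, and $\mathbb D(0,\infty)$ carries the Skorokhod $J_1$ topology. A set $\mathcal N\subset\N$ has \emph{logarithmic density one} if $\sum_{n\le N,\,n\notin\mathcal N}1/n=o(\log N)$.

\section{Main results: convergence to an extremal process}

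We first give three conditions that imply convergence, and then state that they hold automatically for hyperbolic measures.

\subsection{Coding and recurrence conditions}
Let $(\Omega,T,\PP)$ be the natural extension of $(\XX,f,\mu)$, with coordinates $x_j\in\XX$, $j\in\Z$. For a partition $\cP$ of $\Omega$ write $\cP_a^b=\bigvee_{j=a}^bT^{-j}\cP$.

\begin{defn}
We consider the following conditions.
\begin{itemize}
\item[(H1)] There are a countable partition $\cP$ of finite entropy and $c>0$ such that, for almost every $\omega$ and all large $n$, the image of the atom $\cP_{-n}^n(\omega)$ under $x_0$ has diameter at most $e^{-cn}$.
\item[(H2)] There is $c>0$ such that $\mu\{\min_{1\le j\le e^{cn}}d_j\le2^{-n}\}\to0$.
\item[(H3)] For each $\eps>0$ there are $m\in\N$ and $\eta>0$ such that
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\mu\big\{x:\mu(B(x,2^{-n-m}))>(1-\eta)\mu(B(x,2^{-n}))\big\}\le\eps .
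\]
\end{itemize}
\end{defn}

Condition (H1) takes the place of $\mathcal D_r$, although it says nothing about correlations. Condition (H2) takes the place of $\mathcal D'_r$. Condition (H3) says that $\mu$ resembles a point mass at only a few scales.

\begin{thm}\label{thm.main}
Suppose that $(\XX,f,\mu)$ is ergodic and satisfies (H1)--(H3). Then there is a set $\mathcal N$ of logarithmic density one such that, as $n\to\infty$ in $\mathcal N$, the point process $\xi_n$ converges weakly to $\xi$ on $[0,\infty)^2$, and $Y_n(t)$ converges weakly to $Y(t)-Y(1)$ in $\mathbb D(0,\infty)$.
\end{thm}

\begin{thm}\label{thm.hyp}
Let $\mu$ be an ergodic invariant probability measure of positive entropy for $f$. Then (H1)--(H3) hold in each of the following cases.
\begin{enumerate}
\item $f$ is a $C^{1+\alpha}$ diffeomorphism of a closed Riemannian manifold, and $\mu$ has no zero Lyapunov exponent.
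\item $f$ is a $C^{1+\alpha}$ map of a compact interval or of the circle. Critical points are allowed.
\end{enumerate}
\end{thm}

\section{The distribution of record times and the number of records}

Record times are defined by the metric alone, so the next result needs no normalisation that depends on $\mu$. Let $\mathcal R_n=\sum_k\delta_{\tau_k/n}$.

\begin{thm}\label{thm.records}
Suppose that $(\XX,f,\mu)$ is ergodic and satisfies (H1)--(H3). In particular it may be any system from Theorem \ref{thm.hyp}.
\begin{enumerate}
\item As $n\to\infty$ in $\mathcal N$, the process $\mathcal R_n$ converges weakly to the PRM on $(0,\infty)$ of intensity $1/t$.
\item As $n,k\to\infty$ through all integers, we have in $\mu$-probability
\[
\frac{W_n}{\log n}\to1,\qquad \tau_k^{1/k}\to e,\qquad \frac{M_n}{\log n}\to1 .
\]
\end{enumerate}
\end{thm}

It matters that the target is the initial point. Let $W_n(\tilde x,x)$ count the record minima of $\dist(f^jx,\tilde x)$ for $1\le j\le n$.

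\begin{thm}\label{thm.counter}
The map $f(x)=10x \bmod 1$ has an ergodic invariant measure $\mu$ of positive entropy such that, for infinitely many $n$,
\[
(\mu\times\mu)\{(\tilde x,x):W_n(\tilde x,x)\ge\sqrt n\}\ge1/3 .
\]
\end{thm}

\section{Applications}

By Ruelle's inequality, an ergodic measure of positive entropy for a surface diffeomorphism is hyperbolic. So Theorems \ref{thm.main} and \ref{thm.records} apply to every such measure for every $C^{1+\alpha}$ diffeomorphism of a closed surface, for example the standard map at any parameter. They also apply to every such measure for a quadratic map, and for an Axiom A diffeomorphism in any dimension. In this section we prove Theorems \ref{thm.hyp} and \ref{thm.counter}. Let $\Lambda>1$ be a Lipschitz constant for $f$.

\subsection{Hyperbolic measures: coding and short returns}
Conditions (H1) and (H2) are known, and we recall why. Ma\~n\'e's lemma \cite{Mane} states that if $\rho>0$ and $\log\rho\in L^1(\mu)$, then there is a countable partition $\cP$ of finite entropy with $\diam\cP(x)\le\rho(x)$ almost everywhere.

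In case (1) we argue as in \cite{LY}. Pesin charts give constants $C,c,\epsilon>0$ and a measurable function $K\ge1$ with $K(f^{\pm1}x)\le e^\epsilon K(x)$ and the following property. If $\dist(f^jx,f^jy)\le1/K(f^jx)$ for $|j|\le n$, then $\dist(x,y)\le Ce^{-cn}$. Choose $E=\{K\le K_0\}$ of positive measure, with return time $R$. Apply Ma\~n\'e's lemma to $\rho=K_0^{-1}(\Lambda e^\epsilon)^{-R}$ on $E$ and $\rho=1$ elsewhere. If $y\in\cP_{-n}^n(x)$, then the two orbits are $1/K$-close from the first visit of $x$ to $E$ after time $-n$ until time $n$. For large $n$ that visit precedes $-n/2$, which gives (H1).

In case (2), Ruelle's inequality gives $\lambda=\int\log|f'|\,d\mu>0$, so $\log|f'|\in L^1(\mu)$. Take $\rho=\kappa|f'|^{1/\alpha}$, with $\kappa$ so small that $f'(y)/f'(x)\ge e^{-\lambda/2}$ on $B(x,\rho(x))$. Then $\diam\cP_0^n(x)\le Ce^{\lambda n/2}/|(f^n)'(x)|$, which gives (H1).

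For (H2) we follow \cite{Saussol}. Take a fine cubical grid in generic position. It defines a finite partition of positive entropy rate, and the $t$-neighbourhood of its boundary has measure $O(t^{1/2})$. If $d_j\le2^{-n}$, then $\dist(f^{i+j}x,f^ix)\le2^{-n/2}$ for $0\le i\le an$, where $a=\log2/(2\log\Lambda)$. So, outside a set of measure $o(1)$, the initial word of length $[an]$ recurs at time $j$. By \cite{OW}, the first recurrence time of that word grows exponentially in $n$ almost surely. This gives (H2).

\subsection{Hyperbolic measures: spreading at most scales}
We prove (H3) in both cases together. The function $\psi=\log\max(\|Df_{x_0}\|,\|Df_{x_0}^{-1}\|)$ is integrable, so Oseledets' theorem applies on $\Omega$. Put $A_j(\omega)=(Df^j_{x_{-j}})^{-1}$ and $\cF_j=\cP_{-\infty}^j$.

\emph{Step 1: pairs with the same past.} Let $\omega,\omega'$ have law $\PP$, lie in the same atom of $\cF_0$, and be independent given that atom. The event $x_0\ne x_0'$ has positive probability. Otherwise all the $x_j$ would be $\cF_0$-measurable, and the generator $\cP$ would have zero entropy rate.

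On this event, $\dist(x_{-j},x'_{-j})$ decays exponentially. Indeed (H1) gives this along the visits of $T^{-j}\omega$ to a set on which (H1) is uniform. The gaps between these visits are $o(j)$, and $f$ is Lipschitz. For large $j$ put $w_j=\exp_{x_{-j}}^{-1}x'_{-j}$. Then $\chi=\limsup j^{-1}\log|w_j|$ lies in $[-\log\Lambda,0)$, and
\[
w_{j+1}=A_{j+1}A_j^{-1}w_j+e_j,\qquad |e_j|\le e^{(1+\alpha)\chi j+o(j)} .
\]
Fix $\chi'\in((1+\alpha)\chi,\chi)$, and split each $e_j$ along the Oseledets spaces. On a space where $A_j$ has exponent at most $\chi'$, sum the vectors $A_kA_{j+1}^{-1}e_j$ over $j<k$. On the other spaces, take minus their sum over $j\ge k$. This gives a solution of the recursion of size at most $e^{\chi'k+o(k)}$. Hence $w_j$ differs by at most $e^{\chi'j+o(j)}$ from a solution of the linear equation, which must have exponent $\chi$.

It follows that there is a unique $v=v(\omega,\omega')\ne0$, in the Oseledets space where $A_j$ has exponent $\chi$, such that $w_j-A_jv$ has exponent less than $\chi$. In particular
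\begin{equation}\label{eq.lin}
\dist(x_{-j},x'_{-j})/|A_jv|\to1,\qquad v(T^{-1}\omega,T^{-1}\omega')=A_1(\omega)v(\omega,\omega').
\end{equation}
Set $v=0$ when $x_0=x_0'$.

\emph{Step 2: an invariant subspace.} Let $V(\omega)$ be the span of the support of the law of $v$ given $\omega$. The map $T^{-1}$ takes the conditional measure on $\cF_0(\omega)$ to the conditional measure on $\cF_0(T^{-1}\omega)$, conditioned on a set of positive measure. So $A_1(\omega)V(\omega)\subset V(T^{-1}\omega)$. By ergodicity $\dim V$ is a positive constant, and equality holds.

Choose a basis of $V(\omega)$ inside the support. There are $c(\omega)>0$ and neighbourhoods in $V(\omega)$ of the basis vectors such that every linear map $A$ satisfies $|Av|\ge c(\omega)\|A|_{V(\omega)}\|$ on one of them. Together with \eqref{eq.lin}, this shows that for almost every $\omega$ and all small $\kappa>0$,
\begin{equation}\label{eq.spread}
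\Pr\Big(\kappa\le\frac{\dist(x_{-j},x'_{-j})}{\|A_j(\omega)|_{V(\omega)}\|}\le\frac1\kappa\ \Big|\ \omega\Big)\ge\kappa\quad\text{for all }j\ge0 .
\end{equation}
Let $G_\kappa$ be the set where \eqref{eq.spread} holds and $\psi\le\log(1/\kappa)$. Then $\PP(G_\kappa)\to1$ as $\kappa\to0$.

\emph{Step 3: most scales are reached.} Put $\beta_j(\omega)=\|(Df^j_{x_0}|_{V(\omega)})^{-1}\|$. Then $|\log\beta_{j+1}-\log\beta_j|\le\psi(T^j\omega)$. Since $V$ lies in the unstable space, there is $C_1\in\N$ such that $\beta_{C_1N}\le2^{-N}$ with probability tending to one.

Call $n$ \emph{reached} if $\beta_{j+1}\le2^{-n}<\beta_j$ for some $j$ with $T^j\omega\in G_\kappa$. The expected number of $n\le N$ that are not reached is at most
\[
C_1N\int_{\Omega\setminus G_\kappa}(1+\psi/\log2)\,d\PP+o(N).
\]
Fix $\kappa$ so that this is at most $\eps N/2+o(N)$. Choose $m_0$ with $2^{m_0}\ge\kappa^{-2}$, and put $a=2^{-n-m_0}$ and $b=2^{-n+m_0}$. If $n$ is reached, then \eqref{eq.spread} at $T^j\omega$ shows that the law of $x_0$ given $\cF_j$ puts mass at least $\kappa$ on $\{y:a\le\dist(y,x_0(\omega))\le b\}$.

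\emph{Step 4: conclusion.} Let $\mathcal A_n=\{x:\mu(B(x,a/4))>(1-\eta)\mu(B(x,2b))\}$. Take a maximal set $\{y_i\}\subset\mathcal A_n$ with mutual distances greater than $a/2$, and put
\[
O_n=\bigcup_i\big(B(y_i,2b)\setminus B(y_i,a/4)\big).
\]
The small balls are disjoint, so $\mu(O_n)\le\eta/(1-\eta)$. If $x_0\in\mathcal A_n$ and $n$ is reached, then $\sup_j\PP(x_0\in O_n\mid\cF_j)\ge\kappa$. By Doob's inequality this has probability at most $\mu(O_n)/\kappa$, which is less than $\eps/2$ for small $\eta$. This proves (H3) with $m=2m_0+3$, and completes the proof of Theorem \ref{thm.hyp}. \qed

\subsection{An independent target: proof of Theorem \ref{thm.counter}}
We use a slowly changing environment to make waiting times long, as in Shields' counterexample for waiting times \cite{Shields}. Only the decimal digits $0,\dots,4$ will occur. Among such numbers, a longer common prefix with $\tilde x$ implies a smaller distance to $\tilde x$.

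We build periodic sequences $w_k$ of digits and blanks, with periods $P_k$. Start with all blanks and $P_0=1$, and let $\eps_k=2^{-k}/100$. At stage $k$, for $s=1,2$, the \emph{marker} $u_s$ is a run of $P_{k-1}+s$ twos with a zero at each end. Choose a large multiple $p$ of $P_{k-1}$, put $N=2p$, and take $m>N$. The \emph{sweep} begins with $m$ threes. It then lists, for each $v\in\{0,\dots,4\}^N$ in turn, the words $vc$, where $c$ runs through $\{3,4\}^m$ in decreasing order.

Let $P_k=2L$, with $L$ a multiple of $p$. In the $s$-th half of each period, overwrite $w_{k-1}$ with $u_s$ at every multiple of $p$. Then overwrite the start of each half with the sweep. This defines $w_k$. Choose first $p$, and then the ratio of $L$ to the length of the sweep, so large that the following positions have total density at most $\eps_k$: those within $3P_{k-1}$ of an overwritten place, and those within $N+1$ of a sweep. This ratio can be kept bounded as $m\to\infty$, so we can also arrange that $2^m\ge\sqrt{P_k}$.

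Shift these sequences by a uniform element of the odometer $\varprojlim\Z/P_k\Z$. Almost surely each coordinate stabilises, and blanks keep density at least $0.99$. Fill the blanks with independent fair digits from $\{0,1\}$, and let $\mu$ be the law of the resulting decimal. It is a factor of the product of an odometer and a Bernoulli shift, so it is ergodic. Its entropy is at least $0.99\log2$.

Take $\tilde x$ and $x$ independent. With probability at least $1/3$, all of the following hold.
\begin{itemize}
\item Stages after $k$ do not affect the first $3P_k$ digits of either point.
\item The first $N+1$ places of $\tilde x$ avoid the sweeps of stage $k$, and its places $1$, $N$ and $N+1$ were blank.
\item The point $x$ starts outside those sweeps, in the other half of the period from $\tilde x$.
\end{itemize}
The word $v$ formed by the first $N$ digits of $\tilde x$ then contains a marker that does not occur in $x$ before its next sweep. Both end digits of $v$ lie in $\{0,1\}$, so an occurrence of $v$ cannot meet a block of $m$ threes and fours. Hence the first $2^m$ occurrences of $v$ in $x$ are the listed words $vc$, and they come before time $P_k$. They correspond to a decreasing sequence of points above $\tilde x$, so each is a record. Thus $W_{P_k}(\tilde x,x)\ge\sqrt{P_k}$. \qed

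\section{Generating extremal and record processes from returns to cubes}\label{sec.gen}

From now on we assume (H1)--(H3). The letter $n$ denotes a spatial level, and times are written as $e^s$. Constants $C$ depend only on $(\XX,\dist)$.

Let $\theta$ be uniform on $[0,1)^d$ and independent of $\omega$. Let $\cD_n$ be the partition into dyadic cubes of side $2^{-n}$, translated by $\theta$. We regard it also as a partition of $\Omega$, through $x_0$. Let $D_n$ be the cube that contains $x_0$, and let
\[
\cdots<\sigma_{-1}<\sigma_0=0<\sigma_1<\cdots
\]
be the times at which the orbit visits $D_n$. Rescale $D_n$ to the unit cube. The points $x_{\sigma_i}$ become points $Z_i$, and $\mu(\,\cdot\mid D_n)$ becomes a measure $\nu$. We keep the times only up to scale, through the ratios
\[
r(i,j,k)=\frac{\sigma_j-\sigma_i}{\sigma_k-\sigma_i}\in[0,1],\qquad i<j<k .
\]
The triple $\bs_n=(\nu,(Z_i)_{i\in\Z},r)$ lies in a compact metrisable product space. Let $\cT_n$ be the $\sigma$-algebra generated by $\theta$, $D_n$ and all the $\sigma_i$.

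First return maps preserve measure. So, given $\theta$ and $D_n$, the sequence $(Z_i,\sigma_{i+1}-\sigma_i)$ is stationary and each $Z_i$ has law $\nu$. Because of the random translation, $Z_0$ is uniform on the unit cube and independent of $\omega$. Let $\rho_0$ be its distance to the boundary.

Write $[z]_m$ for the standard dyadic cube of side $2^{-m}$ containing $z$. Put
\begin{gather*}
p_m=\nu([Z_0]_m),\qquad \ell_m=-\log p_m,\qquad G_m=\min\{i\ge1:Z_i\in[Z_0]_m\},\\
I_n=-\log\mu(D_n),\qquad c_n=\log\sigma_1\ \text{ (at level $n$)} .
\end{gather*}
Then $\ell_m=I_{n+m}-I_n$ and $c_{n+m}-c_n=\log(\sigma_{G_m}/\sigma_1)$. Counting subcubes gives
\begin{equation}\label{eq.tail}
\PP(\ell_m\ge u)\le2^{md}e^{-u}.
\end{equation}

Let $\E_N$ denote expectation when $n$ is chosen uniformly from $\{1,\dots,N\}$, and let $\QQ_N$ be the resulting law of $\bs_n$. Kac's lemma and Jensen's inequality give $0\le\E c_n\le\E I_n$. Telescoping, we obtain
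\begin{equation}\label{eq.kac}
\limsup_{N\to\infty}\E_N\log(p_m\sigma_{G_m}/\sigma_1)\le0\qquad\text{for each }m.
\end{equation}

The main results rest on the following theorem, which is proved in Section \ref{sec.key}.

\begin{thm}\label{thm.key}
Let $\QQ$ be a subsequential limit of $\QQ_N$. Under $\QQ$ the following hold.
\begin{enumerate}
\item[(a)] Given $(\nu,r)$, the points $Z_i$ are independent with law $\nu$.
\item[(b)] Almost surely, $\nu$ gives zero mass to every sphere, and hence to every point.
\item[(c)] The array $r$ is independent of $\nu$. It is the ratio array of a sequence $(\sigma_i)$ with independent $\mathrm{Exp}(1)$ gaps.
\end{enumerate}
Moreover, fix $m$, and let $\chi_{n,N}\in\{0,\pm1\}$ be measurable with respect to $\cT_n$ and $[Z_0]_m$. Then:
\begin{enumerate}
\item[(d)] In any limit of the joint laws of $(\bs_n,\chi_{n,N})$, the points $Z_i$ with $i\ne0$ are independent with law $\nu$, given $(\nu,r,Z_0,\chi)$.
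\end{enumerate}
\end{thm}

It suffices to prove each limit statement below along a subsequence on which $\QQ_N\to\QQ$. By Skorokhod's representation we may then take $\bs_n\to\bs$, $n\to\infty$ and $\sigma_1\to\infty$ almost surely. The rescaled metric $2^n\dist$ converges uniformly on the cube to the Euclidean one. By (a) and (b), the limit has no ties between the distances $|Z_i-Z_0|$, and no ball has mass on its boundary. So comparisons among finitely many of these distances, and the masses of the corresponding balls, pass to the limit. Given $(\nu,r,Z_0)$, the variables
\[
V_i=\nu\big(B(Z_0,|Z_i-Z_0|)\big),\qquad i\ge1,
\]
are independent and uniform on $[0,1]$ under $\QQ$.

\begin{lemma}\label{lem.time}
For each $m$, we have $\limsup_N\E_N|c_{n+m}-c_n-\ell_m|\le C$.
\end{lemma}

\begin{proof}
Put $\Xi=c_{n+m}-c_n-\ell_m=\log(p_m\sigma_{G_m}/\sigma_1)$. Its negative part is at most $\ell_m$, so it is uniformly integrable by \eqref{eq.tail}. Under $\QQ$, both $p_m\sigma_{G_m}$ and $\sigma_1$ are $\mathrm{Exp}(1)$ variables. Hence $\limsup\E_N\Xi^-\le C$. Now use $|\Xi|=\Xi+2\Xi^-$ and \eqref{eq.kac}.
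\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} and Theorem \ref{thm.records}(1)]
Let $\varphi\ge0$ be continuous and supported in $[0,L]^2$, where $L\ge1$. Put $F(\zeta)=\exp(-\int\varphi\,d\zeta)$ and
\[
\Delta(s)=F(\xi_{[e^s]})-\E F(\xi).
\]
We will show that
\begin{equation}\label{eq.goal}
\frac1S\int_0^S|\E\Delta(s)|\,ds\to0 .
\end{equation}

Let $\chi(s)$ be the sign of $\E\Delta(s)$ on $[0,S]$, and zero elsewhere. The integral in \eqref{eq.goal} equals $\E\int\chi\Delta\,ds$. By (H2) there is $A$ such that, for $N=[AS]$, we have $c_N>S$ with probability tending to one. Each $s\in[c_m,c_N)$ lies in exactly $m$ of the intervals $[c_n,c_{n+m})$ with $1\le n\le N$, and no $s$ lies in more. So Lemma \ref{lem.time} gives
\begin{equation}\label{eq.tile}
\frac1S\,\E\int\chi\Delta\,ds\le\frac Am\Big(C+\int_0^\infty\big|\E_N[1_{\{u\le\ell_m\}}\chi(c_n+u)\Delta(c_n+u)]\big|\,du\Big)+o(1).
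\end{equation}

Fix $u>0$. On the limit space define
\[
V^*=\min\{V_i:\sigma_i\le e^u\sigma_1\},\qquad
\zeta_u=\sum_{i\ge1}\delta_{(e^{-u}\sigma_i/\sigma_1,\;V_i/V^*)},
\]
and let $E_u$ be the event $LV^*<\nu(B(Z_0,\rho_0/2))$. On $E_u$, only returns to the ball $B(Z_0,\rho_0/2)$ contribute to $F$. Hence $F(\xi_{[e^{c_n+u}]})\to F(\zeta_u)$ almost surely on $E_u$.

Part (d) of Theorem \ref{thm.key} applies to $\chi_{n,N}=1_{\{u\le\ell_m\}}\chi(c_n+u)$. So the upper limit of the integrand in \eqref{eq.tile} is at most
\[
\kappa(u)=2\QQ(E_u^c)+\E_\QQ\big|\E_\QQ[F(\zeta_u)\mid r]-\E F(\xi)\big|,
\]
which does not depend on $m$. As $u\to\infty$ we have $V^*\to0$, so $\QQ(E_u)\to1$. Also $\sigma_i/i\to1$ almost surely. Given $r$, the Poisson limit theorem for independent uniform variables therefore shows that $\zeta_u$ converges weakly to $\xi$. Thus $\kappa(u)\to0$.

By \eqref{eq.tail}, the upper limit of the integral in \eqref{eq.tile} is at most
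\[
\int_0^\infty\min(\kappa(u),2^{md}e^{-u})\,du=o(m).
\]
Letting $m\to\infty$ proves \eqref{eq.goal}.

Apply \eqref{eq.goal} to a countable convergence determining family of functions $\varphi$. A diagonal argument gives a set $\mathcal N$ of logarithmic density one along which the point processes converge to $\xi$.

Almost surely the points of $\xi$ have distinct positive times and distinct positive heights, and every vertical strip contains some of them. At such a configuration, the running minimum of the heights and the point process of its jump times are continuous functionals, see \cite[Chapter 4]{Resnick}. Distinct values of $U_j$ are ordered in the same way as the corresponding $d_j$. The remaining claims now follow from the continuous mapping theorem, as in \cite{HT}.
\end{proof}

Weak convergence at most scales does not control $W_n$, because a few scales might carry very many records. We exclude this by counting each record from the point that sets it. Let $R_n$ be the number of record times $j$ with $2^{-n-1}<d_j\le2^{-n}$.

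\begin{lemma}\label{lem.count}
We have $\E R_n\le C$ for all $n$. For each $m$,
\[
\limsup_N\E_N|R_n+\dots+R_{n+m-1}-\ell_m|\le C\sqrt m .
\]
\end{lemma}

\begin{proof}
By stationarity, $\E R_n$ is the expected number of $j\ge1$ such that $x_0$ sets a record, at a distance in $(2^{-n-1},2^{-n}]$, for the orbit started at $x_{-j}$. If $j>j'$ are two such indices, then
\[
\dist(x_{-j},x_{-j'})>\dist(x_{-j},x_0)>2^{-n-1}.
\]
So these starting points form a $2^{-n-1}$-separated subset of $B(x_0,2^{-n})$. This gives the first claim.

Let $H$ count the records whose rescaled distance lies in $(2^{-m},\rho_0/2]$. Since $\rho_0$ is independent of $\omega$,
\[
\E|R_n+\dots+R_{n+m-1}-H|\le\sum_{j\ge0}\E R_{n+j}\,\PP(\rho_0<2^{1-j})\le C .
\]
For large $n$, the records counted by $H$ can be read off from the visits to $D_n$ alone.

The record minima of the $V_i$ form a PRM of intensity $dv/v$ on $(0,1]$. So under $\QQ$, given $(\nu,Z_0)$, the variable $H$ is Poisson with mean
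\[
\lambda=\log^+\frac{\nu(B(Z_0,\rho_0/2))}{\nu(B(Z_0,2^{-m}))}.
\]
By counting cubes, both $\nu(B(Z_0,2^{-m}))/p_m$ and its reciprocal have mean at most $C$. In the same way,
\[
\QQ\{\nu(B(Z_0,\rho_0/2))\le t\}\le C(\delta+t\delta^{-d})\qquad\text{for all }\delta\in(0,1).
\]
Hence $\E_\QQ|\lambda-\ell_m|\le C$, and so $\E_\QQ|H-\ell_m|\le C\sqrt m$.

Let $H_K$ count the records in $H$ that occur among $Z_1,\dots,Z_K$. It is bounded and passes to the limit. It therefore remains to prove
\begin{equation}\label{eq.ui}
\lim_{K\to\infty}\limsup_N\E_N(H-H_K)=0 .
\end{equation}
Let $J$ be the number of $i>K$ such that $Z_0$ sets a record, at rescaled distance greater than $2^{-m}$, for the sequence of visits started at $Z_{-i}$. As above, $\E(H-H_K)\le\E J$, and $J\le C_m$ by separation. So it suffices to bound the probability that $J>0$.

Take $l$ large, let $\hat Z_i$ be the centre of $[Z_i]_l$, and put $\gamma=2\sqrt d\,2^{-l}\le2^{-m-1}$. For large $n$, rescaled distances differ from the distances between the $\hat Z_i$ by at most $\gamma$. For $i>K$ put
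\[
\rho_i=\min_{0<j<i}|\hat Z_{-j}-\hat Z_{-i}|,
\]
and call $i$ \emph{active} if $\rho_i\ge2^{-m-1}$. By separation there are at most $C_m$ active indices. If $J>0$, then $\hat Z_0\in B(\hat Z_{-i},\rho_i+2\gamma)$ for some active $i$.

These balls depend only on $([Z_i]_l)_{i<0}$. Proposition \ref{prop.ent} below, with Pinsker's inequality, lets us replace the conditional law of $[Z_0]_l$ by $\nu$, with an error that tends to zero on average over $n$. Hence
\[
\limsup_N\E_N1_{\{J>0\}}\le C_m\limsup_N\E_N\phi,\qquad
\phi=\sup_{z\in[0,1]^d}\nu\Big(B\big(z,\min_{1\le j\le K}|Z_{-j}-z|+4\gamma\big)\Big).
\]
The function $\phi$ is upper semicontinuous, so the right side is at most $C_m\E_\QQ\phi$. Under $\QQ$, the points $Z_{-j}$ are dense in the support of $\nu$. By compactness, as $K\to\infty$ and $\gamma\to0$, the limit of $\phi$ is at most the largest mass of a closed ball whose interior misses the support. This is zero by Theorem \ref{thm.key}(b), and \eqref{eq.ui} follows.
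\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.records}(2)]
Let $W^{(N)}$ be the number of records at distance greater than $2^{-N}$. Sum the estimates of Lemmas \ref{lem.time} and \ref{lem.count} over $n\le N$, divide by $m$, and let $m\to\infty$. Since $c_n$, $I_n$ and $W^{(n)}$ are nondecreasing, and $\E(I_{n+1}-I_n)\le C$, we obtain
\begin{equation}\label{eq.lln}
\E|c_N-I_N|=o(N),\qquad \E|W^{(N)}-I_N|=o(N).
\end{equation}

Fix a small $\eps>0$, and put $N_i=i\lceil\eps S\rceil$ for $1\le i\le i_0$. If $i_0$ is large enough in terms of $\eps$, then the following hold with probability tending to one as $S\to\infty$.
\begin{itemize}
\item $c_{N_{i_0-3}}>S$, by (H2).
\item Both $c_{N_i}$ and $W^{(N_i)}$ are within $\eps S$ of $I_{N_i}$, by \eqref{eq.lln}.
\item $I_{N_1}$ and all the increments $I_{N_{i+1}}-I_{N_i}$ are at most $d\eps S$, by \eqref{eq.tail}.
\item $B(x_0,2^{-N_{i+1}})\subset D_{N_i}\cap\XX\subset B(x_0,2^{-N_{i-1}})$, because $\theta$ is uniform.
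\end{itemize}
Choose $i$ with $c_{N_i}\le S<c_{N_{i+1}}$. The closest return up to time $e^S$ is then at a distance in $(2^{-N_{i+2}},2^{-N_{i-1}}]$. Therefore
\[
W^{(N_{i-1})}\le W_{[e^S]}\le W^{(N_{i+2})},\qquad I_{N_{i-2}}\le M_{[e^S]}\le I_{N_{i+3}} .
\]
So $W_{[e^S]}$ and $M_{[e^S]}$ are within $C\eps S$ of $S$. The statement about $\tau_k$ follows because $\tau_k\le j$ exactly when $W_j\ge k$.
\end{proof}

\section{Discussion}

We have shown that the extreme value theory of closest returns does not depend on mixing. Dependence in the system can change the local rate of returns. At most scales, however, that rate is nearly constant over the time window that matters, and records do not see its value.

The results have three limitations. First, Theorem \ref{thm.records}(2) gives convergence in probability. We have not proved the almost sure convergence conjectured in \cite{HT}, and we do not know whether it holds for all hyperbolic measures. Our entropy estimate has an error $o(N)$ with no rate, which is too weak for the Borel--Cantelli lemma. Second, we do not know whether the exceptional set of times in Theorem \ref{thm.main} can be removed. Third, the results concern returns rather than a fixed target. Theorem \ref{thm.counter} shows that a fixed target needs some further hypothesis. It does not contradict the conjecture for the mixing systems studied in \cite{HT}.

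Smoothness was used only to check (H1)--(H3). It would be natural to check these conditions for general invariant measures of billiards and other maps with singularities.

\section{Proof of Theorem \ref{thm.key}}\label{sec.key}

We first show that the positions of successive visits are independent. Passing to a smaller cube is then an independent thinning of the visit times, and we compare this thinning with Kac's lemma.

\subsection{Asymptotic independence of successive positions}
For fixed $\theta$, define
\[
\delta_{n,l}=H([Z_0]_l\mid\cD_n)-H\big([Z_0]_l\mid\cT_n,[Z_{-1}]_l,[Z_{-2}]_l,\dots\big).
\]
This lies in $[0,ld\log2]$. It is the mean relative entropy, with respect to $\nu$, of the conditional law of $[Z_0]_l$ in the second term.

\begin{prop}\label{prop.ent}
Assume (H1) and (H2). For every $\theta$ and $l$, we have $\frac1N\sum_{n=1}^N\delta_{n,l}\to0$.
\end{prop}

The proof is in Section \ref{sec.ent}. The $\sigma$-algebra $\cT_n$ is invariant under the return map to $D_n$. So, by the chain rule, the law of $([Z_i]_l)_{|i|\le K}$ given $\cT_n$ has mean relative entropy at most $(2K+1)\delta_{n,l}$ with respect to the product of copies of $\nu$. By Pinsker's inequality, the total variation distance between these laws tends to zero in $\E_N$-mean. Since $\nu$ and $r$ are $\cT_n$-measurable and $K,l$ are arbitrary, this proves (a) and (d).

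\subsection{Magnification and spheres}
The triple $\bs_{n+1}$ is a function $\mathsf M\bs_n$ of $\bs_n$. To obtain it, keep the indices with $Z_i\in[Z_0]_1$, condition $\nu$ on this subcube, and rescale. On the pair $(\nu,Z_0)$ this is Furstenberg's magnification dynamics \cite{Furstenberg}.

Under $\QQ$ the point $Z_0$ is uniform, so $\nu$ almost surely gives no mass to dyadic hyperplanes. By (a), infinitely many indices are kept in each direction. Hence $\mathsf M$ is defined and continuous at $\QQ$-almost every point, and $\QQ$ is $\mathsf M$-invariant. It is also invariant under shifting the index $i$.

Suppose that $\nu$ is a point mass with probability $q>0$. Choose $j$ with $\QQ(\rho_0\le2^{1-j})<q/2$. If $\nu$ is a point mass and $\rho_0>2^{1-j}$, then along the approximating sequence
\[
\mu(B(x_0,2^{-n-j-m}))/\mu(B(x_0,2^{-n-j}))\to1\qquad\text{for every }m.
\]
This contradicts (H3) with $\eps<q/2$. So the affine hull $V$ of the support of $\nu$ almost surely has some dimension $k\ge1$.

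Let $\Psi_k(\nu)$ be the infimum, over affine subspaces of dimension $k-1$, of the $\nu$-mean distance to the subspace. Then $\Psi_k(\nu)>0$. Suppose that $\nu(\Sigma)>0$ for some sphere $\Sigma$. The set $\Sigma\cap V$ is a sphere in $V$ or a point. By the martingale theorem, for $\nu$-almost every $Z_0\in\Sigma$ the relative mass of $\Sigma\cap V$ in $[Z_0]_m$ tends to one. Magnified around $Z_0$, the set $\Sigma\cap V$ approaches an affine subspace of dimension at most $k-1$. So $\Psi_k\circ\mathsf M^m\to0$ at these points. But by Poincar\'e recurrence, the event
\[
\{\Psi_k>0\text{ and }\Psi_k\circ\mathsf M^m\to0\}
\]
is $\QQ$-null. This proves (b).

\subsection{Thinning and the visit times}
On the limit space, read $\sigma_k/\sigma_1$ as $1/r(0,1,k)\in[1,\infty]$ for $k\ge2$. Put $r_j=r(0,2^j,2^{j+1})$. Then $\sigma_k/\sigma_1$ is nondecreasing in $k$, and $\sigma_{2^i}/\sigma_1=\prod_{j<i}r_j^{-1}$, because these relations survive limits.

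By \eqref{eq.kac}, \eqref{eq.tail} and Fatou's lemma,
\[
\E_\QQ\log(p_m\sigma_{G_m}/\sigma_1)\le0 .
\]
Given $(\nu,Z_0)$, the index $G_m$ is geometric with parameter $p_m$. Hence $\QQ(p_mG_m\le t)\le t$, and so $\E_\QQ\log(p_mG_m)\ge-1$. Subtracting, and rounding $G_m$ down to a power of two, we obtain
\[
\E_\QQ\sum_{j\ge0}1_{\{2^{j+1}\le G_m\}}\log\frac1{2r_j}\le1+\log2 .
\]

The same argument applies in backward time. Given $\nu$, the backward index is independent of $r$ and has the same law as $G_m$, and the law of $r$ is shift invariant. So the inequality also holds with $1-r_j$ in place of $r_j$. Adding the two gives
\[
\E_\QQ\sum_{j\ge0}1_{\{2^{j+1}\le G_m\}}\log\frac1{4r_j(1-r_j)}\le2+2\log2 .
\]
All the terms are now nonnegative. Since $\nu$ has no atoms, $G_m\uparrow\infty$ almost surely. Therefore
\begin{equation}\label{eq.homog}
\sum_{j\ge0}\E_\QQ\log\frac1{4r_j(1-r_j)}<\infty .
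\end{equation}

The term $j=0$ and shift invariance show that consecutive gaps have finite positive ratios. So $r$ is the ratio array of a strictly increasing sequence $(\sigma_i)$ with $\sigma_0=0$, defined up to scale.

Now condition on a typical $\nu$. By \eqref{eq.homog}, $r_j\to1/2$ in probability. By shift invariance, $\sigma_{i2^j}/\sigma_{2^j}\to i$ in probability for each $i\in\Z$. Monotonicity then gives
\begin{equation}\label{eq.linear}
\sigma_{[tk]}/\sigma_k\to t\qquad(k\to\infty)
\end{equation}
in probability, locally uniformly in $t\in\R$.

Condition further on $Z_0$, which does not change the law of $r$. The map $\mathsf M^m$ keeps each index $i\neq0$ with probability $p_m$, independently of the other indices and of $r$. Since $p_m\to0$, the kept indices multiplied by $p_m$ converge in law to a sequence with independent $\mathrm{Exp}(1)$ gaps. By \eqref{eq.linear}, the ratio array of $\mathsf M^m\bs$, given $(\nu,Z_0)$, converges in law to the ratio array of that sequence.

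The measure coordinate of $\mathsf M^m\bs$ is a function of $(\nu,Z_0)$, and $\mathsf M^m\bs$ has law $\QQ$ for every $m$. This proves (c). \qed

\section{Proof of Proposition \ref{prop.ent}}\label{sec.ent}

We need only estimate entropy to within $o(N)$. The chain rule then spreads this error over $N$ scales.

For an invertible measure preserving map $S$ and a partition $\beta$, let $\beta_S^-$ and $\beta_S^{\Z}$ be the $\sigma$-algebras generated by the strict past and by the whole of the $\beta$-process. Pinsker's formula \cite{Parry} states that, for partitions of finite entropy,
\begin{equation}\label{eq.pinsker}
h(S,\alpha\vee\beta)=h(S,\alpha)+H(\beta\mid\beta_S^-\vee\alpha_S^{\Z}).
\end{equation}

Fix $\theta$ and $\eps\in(0,1)$, and put $n_0=[\eps N]$. Let $S:\Omega\to\Omega$ send each point to its first return to its own cube of $\cD_{n_0}$. This map is invertible and preserves $\PP$. With $c$ as in (H1), put
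\[
L=\lceil N/c\rceil,\qquad \cQ=\cP_{-L}^L,\qquad h=h(T,\cP).
\]
By (H1), apart from atoms of total measure $o(1)$, each atom of $\cQ$ meets a bounded number of cubes of $\cD_N$. Hence
\begin{equation}\label{eq.code}
H(\cD_N\mid\cQ)=o(N),\qquad H(\cQ)=(2L+1)h+o(N).
\end{equation}

\emph{Step 1: words seen at successive returns.} We claim that
\begin{equation}\label{eq.names}
h(S,\cQ)\ge H(\cQ)-H(\cD_{n_0})-o(N).
\end{equation}
For $B\in\cD_{n_0}$, let $\cV_B$ be the $T$-invariant $\sigma$-algebra generated by $B$. Let $B'\in\cV_B$ be the set of points of $B$ with no visit to $B$ at the times $-2L,\dots,-1$. By (H2), the set $\Omega'=\bigcup_BB'$ has measure $1-o(1)$.

Let $\iota$ and $\iota_B$ be the information functions of $\cP$ given $\cP_{-\infty}^{-1}$ and given $\cP_{-\infty}^{-1}\vee\cV_B$, respectively. On $B'$, the words seen at all earlier returns are determined by $\cP_{-\infty}^{-L-1}\vee\cV_B$. Further conditioning lowers entropy, so the chain rule gives
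\[
h(S,\cQ)=H(\cQ\mid\cQ_S^-)\ge\sum_B\int_{B'}\sum_{|j|\le L}\iota_B\circ T^j\,d\PP .
\]

The conditional expectation of $\iota-\iota_B$ given $\cP_{-\infty}^{-1}\vee\cV_B$ is a relative entropy, so it is nonnegative. By \eqref{eq.pinsker} applied to $T$, its integral is at most $H(\{B,B^c\})$. The sets $T^jB'$ with $|j|\le L$ are disjoint and belong to $\cV_B$. Therefore
\[
\int_{B'}\sum_{|j|\le L}(\iota-\iota_B)\circ T^j\,d\PP\le H(\{B,B^c\}).
\]
Since $\sum_BH(\{B,B^c\})\le H(\cD_{n_0})+1$, we obtain
\[
h(S,\cQ)\ge\int_{\Omega'}\sum_{|j|\le L}\iota\circ T^j\,d\PP-H(\cD_{n_0})-1 .
\]
By the $L^1$ ergodic theorem, the integral is $(2L+1)h+o(N)$. With \eqref{eq.code}, this proves \eqref{eq.names}.

\emph{Step 2: from words to cubes.} We have $h(S,\cQ)\le h(S,\cD_N)+H(\cQ\mid\cD_N)$. By \eqref{eq.code},
\[
H(\cQ\mid\cD_N)=H(\cQ)-H(\cD_N)+o(N).
\]
So \eqref{eq.names} gives
\begin{equation}\label{eq.cubes}
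H(\cD_N)-h(S,\cD_N)\le H(\cD_{n_0})+o(N)\le C\eps N+o(N).
\end{equation}

\emph{Step 3: spreading the error.} Let $\gamma$ be the partition of $\Omega$ by the value of the return time that defines $S$. By Kac's lemma the mean of this time is at most the number of cubes, which is $O(2^{dn_0})$. Hence $H(\gamma)\le C\eps N+O(1)$. For $n_0\le n\le N$ put
\[
\alpha_n=\cD_n\vee\gamma,\qquad e_n=H(\cD_n)-h(S,\alpha_n).
\]
Then $e_{n_0}\ge-H(\gamma)$, and $e_N\le C\eps N+o(N)$ by \eqref{eq.cubes}. By \eqref{eq.pinsker},
\[
e_{n+l}-e_n=H(\cD_{n+l}\mid\cD_n)-H\big(\cD_{n+l}\mid(\cD_{n+l})_S^-\vee(\alpha_n)_S^{\Z}\big).
\]

The visits to $D_n$ form a subsequence of the visits to $D_{n_0}$. So $(\alpha_n)_S^{\Z}$ determines $\cT_n$, and together with $(\cD_{n+l})_S^-$ it determines $[Z_i]_l$ for all $i<0$. Hence $e_{n+l}-e_n\ge\delta_{n,l}\ge0$. In particular $e_n$ is nondecreasing, and
\[
\sum_{n=n_0}^{N-l}\delta_{n,l}\le l\,(e_N-e_{n_0})\le Cl\eps N+o(N).
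\]
There are at most $n_0+l$ other terms, each at most $ld\log2$. Since $\eps$ was arbitrary, the proposition follows. \qed

\end{document}
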